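\documentclass[10pt,twoside,english]{article}
\usepackage{amssymb,amsmath,amsthm,babel,geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bsb}{\boldsymbol}
\DeclareMathOperator{\ord}{ord}

\title{A short proof of a theorem of Bosser and Pellarin\\
on Drinfeld quasi-modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{small}
\noindent\textbf{Abstract.} We give a short, elementary proof of the theorem of Bosser and
Pellarin on Drinfeld quasi-modular forms defined by determinants of Hankel type.
The proof also yields the exact depth of these forms.
\end{small}

\medskip

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A quasi-modular form is called \emph{extremal} when it vanishes at infinity to the highest
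order that its weight and a bound on its depth permit. For $\mathbf{SL}_2(\ZZ)$, such forms
were studied by Kaneko and Koike \cite{KK}, who made a conjecture on the denominators of
their coefficients. In positive characteristic, Bosser and Pellarin \cite{BP} used
determinants to build a two-parameter family of Drinfeld quasi-modular forms with integral
coefficients and high order of vanishing, infinitely many of which are extremal.
Our purpose is to simplify the proof of their main theorem.

Let $A=\FF_q[\theta]$, $K=\FF_q(\theta)$, and $[j]=\theta^{q^j}-\theta$ for $j\in\ZZ$.
We identify forms for $\mathbf{GL}_2(A)$ with their expansions in the parameter at
infinity $u$, and write $\ord$ for the order at $u=0$. A series is \emph{normalised} if its
first non-zero coefficient is $1$. Gekeler's forms \cite{Ge}
$$E=u+\cdots,\qquad g=1+\cdots,\qquad h=-u+\cdots$$
lie in $A[[u]]$ and are algebraically independent over $K$ (see \cite{BP1}). Their weights
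are $2$, $q-1$, $q+1$ and their types are $1,0,1\in\ZZ/(q-1)\ZZ$. The discriminant is
$\Delta=-h^{q-1}$. The \emph{depth} of an element of $K[E,g,h]$ is its degree in $E$, and
$\widetilde M^{\leq l}_{w,m}$ is the $K$-span of the monomials of weight $w$, type $m$ and
depth $\leq l$. When this space is not zero, $f_{l,w,m}$ denotes its normalised element of
largest order, the normalised \emph{extremal} form.

Define $(E_j)_{j\in\ZZ}$, in the perfect closure of $K((u))$, by $E_0=E$,
$E_1=-(gE+h)/[1]$ and
\begin{equation}\label{rec}
[j+2]E_{j+2}+g^{q^{j+1}}E_{j+1}+\Delta^{q^j}E_j=0\qquad(j\in\ZZ),
\end{equation}
where one solves for $E_{j+2}$ if $j\geq0$ and for $E_j$ if $j<0$. For $k\geq1$, the
determinants of \cite{BP} are
$$E_{j,k}=\frac{1}{B_k(\theta)}\det\Bigl(E_{j+c-r}^{q^r}\Bigr)_{0\leq r,c<k},\qquad
B_k(t)=\prod_{0\leq r<s<k}\bigl(t^{q^s}-t^{q^r}\bigr).$$
In particular, $E_{j,1}=E_j$. We shall prove the following.

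\begin{Theorem}\label{main}
Let $j\geq0$ and $k\geq1$. Put $l=(q^k-1)/(q-1)$ and $w=l(q^j+1)$.
\begin{enumerate}
\item $E_{j,k}\in\widetilde M^{\leq l}_{w,k}\setminus\widetilde M^{\leq l-1}_{w,k}$.
\item $\ord E_{j,k}=q^j(q^{2k}-1)/(q^2-1)$.
\item $E_{j,k}$ is a normalised element of $A[[u]]$.
\item If $k=1$, or if $k=2$ and $q\geq3$, then $E_{j,k}=f_{l,w,k}$.
\end{enumerate}
\end{Theorem}

This is \cite[Theorem 1]{BP}, with a sharper first property. The original statement is that
$E_{j,k}\in\widetilde M^{\leq l}_{w,k}\setminus\widetilde M^{\leq l_k}_{w,k}$ for
$j\geq C(q,k)$, for some constant $C(q,k)$ and some integers $l_k\to\infty$. We obtain it with
$C(q,k)=0$ and $l_k=l-1$.

Let us compare the two proofs. In \cite{BP}, property 1 rests on the theory of almost
$A$-quasi-modular forms and on Pellarin's multiplicity estimate \cite{P1}, which is proved by
a transcendence construction. Here we set $g=1$, $h=0$ and find a Vandermonde determinant.
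Properties 2 and 3 are obtained in \cite[Section 3]{BP} by expanding the entries in powers of
$u$ and controlling the cancellations that occur. We use instead an expansion
$E_j=\sum_n\theta^ne_n^{q^j}$, for which the Cauchy--Binet formula shows the first term and
the integrality at once. Generalised Vandermonde determinants and a rearrangement inequality
occur in both arguments. Property 4 is quoted in \cite{BP} from \cite{BP2}, where it is
deduced by a resultant from the irreducibility of the forms. We keep that deduction, and give
it in full. The irreducibility for $k=2$, which requires a second multiplicity estimate in
\cite{BP2}, will follow from Eisenstein's criterion.

Apart from the facts recalled above, we use only the classical identities (\ref{diff}) and
(\ref{tate}) below. No result of \cite{BP,BP2,P1,P2} is assumed.

\medskip

\noindent\emph{Remark.} After \cite[Corollary 2]{BP} it is asserted, without proof, that the
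depth of $E_{j,k}$ differs from $l$ when $k>2$. Property 1 corrects this. The case $j=0$ can be
seen directly: the entries below the diagonal are then modular, so the coefficient of $E^l$ in
$B_k(\theta)E_{0,k}$ is a triangular determinant, equal to $1$.

\section{Series expansion of the forms $E_j$}

We recall two basic identities. First, with $D=u^2\,d/du$, we have
(\cite[Sections 8 and 9]{Ge}, \cite[(2)]{BP1})
\begin{equation}\label{diff}
Dg=-(gE+h),\qquad D\Delta=-E\Delta.
\end{equation}
Next, let $C$ be the Carlitz module, $C_\theta(X)=\theta X+X^q$. For $a\in A$ monic, put
$u_a=1/C_a(1/u)=u^{q^{\deg a}}+\cdots\in A[[u]]$. The product
$$\epsilon(X)=X\prod_{a\text{ monic}}\bigl(1-u_a^{q-1}X^{q-1}\bigr)
=\sum_{n\geq0}\epsilon_nX^{q^n},\qquad\epsilon_n\in A[[u]],$$
is $\FF_q$-linear, as indicated, and satisfies
\begin{equation}\label{tate}
\epsilon(\theta X+X^q)=\theta\,\epsilon(X)+g\,\epsilon(X)^q+\Delta\,\epsilon(X)^{q^2}.
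\end{equation}
This is the Tate uniformisation (\cite[Section 7]{Dr}, \cite{Ge}; see also
\cite[Section 3]{Ge2}). It is the definition of $g$ and $\Delta$ written in the variable $u$:
if $e_C$ is the Carlitz exponential, $\widetilde\pi$ its period and
$u=1/e_C(\widetilde\pi z)$, then a comparison of zeros shows that $\epsilon\circ e_C$ is the
exponential function of the lattice $\widetilde\pi(Az+A)$.

\begin{Proposition}\label{expansion}
There are series $e_n\in A[[u]]$, $n\geq0$, such that
$$E_j=\sum_{n\geq0}\theta^ne_n^{q^j}\quad(j\in\ZZ),\qquad
e_n=(-1)^nu^{\mu_n}+\cdots,\qquad\mu_n=\frac{q^{2n+1}+1}{q+1}.$$
\end{Proposition}

For $j<0$ the sum is taken in $\FF_q[\theta^{q^j}][[u^{q^j}]]$. The series $\bsb d$ and
$\bsb E$ in the proof, their difference equations and their relation with the $E_j$ are due
to Pellarin \cite{P1,P2}, and the statement on the first term of $e_n$ corresponds to
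\cite[Lemma 9]{BP}. We read all of this off the product $\epsilon(X)$.

\begin{proof}
Put $N=(q^n-1)/(q-1)$. Then $(-1)^N\epsilon_n$ is the sum of the products
$\prod_{a\in S}u_a^{q-1}$ over the sets $S$ of $N$ monic polynomials. Exactly one of these
products has least order, the one where $S$ consists of all the monic polynomials of degree
$<n$. Its order is $(q-1)\sum_{i<n}q^{2i}$, and $(-1)^N=(-1)^n$ in $\FF_q$. Hence
\begin{equation}\label{eps}
\epsilon_n=(-1)^nu^{(q^{2n}-1)/(q+1)}+\cdots.
\end{equation}

Let $t$ be an indeterminate, and let $\tau$ be the endomorphism of $A[t][[u]]$ which raises
the coefficient of each $t^n$ (an element of $A[[u]]$) to the power $q$. Define
$$b_n=\prod_{i=0}^{n-1}(t-\theta^{q^i}),\qquad\bsb d=\sum_{n\geq0}\epsilon_nb_n,\qquad
\bsb E=-h\,\tau\bsb d=\sum_{n\geq0}e_nt^n.$$
Since $\tau b_m$ is monic of degree $m$ in $t$, we have
$e_n=-h\bigl(\epsilon_n^q+\sum_{m>n}a_{m,n}\epsilon_m^q\bigr)$ with $a_{m,n}\in A$. By
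(\ref{eps}), $e_n$ has the required first term. It remains to check that
$F_j=\sum_n\theta^ne_n^{q^j}$ satisfies the recurrence and the initial conditions defining
$E_j$.

With $\epsilon_{-1}=\epsilon_{-2}=0$, the coefficient of $X^{q^n}$ in (\ref{tate}) gives
$[n]\epsilon_n+\epsilon_{n-1}=g\epsilon_{n-1}^q+\Delta\epsilon_{n-2}^{q^2}$.
Multiply by $b_n$ and sum over $n$, using $[n]b_n+b_{n+1}=(t-\theta)b_n$ on the left and
$b_{n+1}=(t-\theta)\tau b_n$ on the right. After division by $t-\theta$, we get
\begin{equation}\label{d}
\bsb d=g\,\tau\bsb d+(t-\theta^q)\Delta\,\tau^2\bsb d.
\end{equation}
Applying $\tau$ and multiplying by $h^q=-h\Delta$ turns this into
$$(\theta^{q^2}-t)\,\tau^2\bsb E+g^q\,\tau\bsb E+\Delta\bsb E=0.$$
Raise the coefficient of each $t^n$ to the power $q^j$ and then set $t=\theta$. The result is
(\ref{rec}) for the sequence $(F_j)_{j\in\ZZ}$.

Finally, let $x,y\in A[[u^q]]$ be the values of $\tau\bsb d,\tau^2\bsb d$ at $t=\theta$, so
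that $F_0=-hx$ and $F_1=h\Delta y$. As $b_n(\theta)=0$ for $n\geq1$, equation (\ref{d}) gives
$$1=gx-[1]\Delta y.$$
Apply $D$, which kills $x$ and $y$. By (\ref{diff}) we obtain
$0=-E(gx-[1]\Delta y)-hx=-E+F_0$, so $F_0=E_0$. Multiplying the displayed equation by $h$
gives $h=-gF_0-[1]F_1$, so $F_1=E_1$.
\end{proof}

\section{Properties of the determinants $E_{j,k}$}

From now on, $j,k,l,w$ are as in Theorem \ref{main}, and the rows and columns of the
determinants are numbered from $0$ to $k-1$. We study $E_{j,k}$ as a series in $u$ in
Section \ref{s:first}, and as a polynomial in $E,g,h$ in Sections \ref{s:depth} and
\ref{s:irr}.

\subsection{Computation of the first term}\label{s:first}

\begin{Proposition}\label{first}
We have $E_{j,k}=u^{q^j(q^{2k}-1)/(q^2-1)}+\cdots\in A[[u]]$.
\end{Proposition}

\begin{proof}
By Proposition \ref{expansion}, $E_{j+c-r}^{q^r}=\sum_n\theta^{nq^r}e_n^{q^{j+c}}$. This
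expresses our matrix as a product of two matrices. The Cauchy--Binet formula (truncate the
sums and pass to the $u$-adic limit) gives
\begin{equation}\label{CB}
E_{j,k}=\sum_{0\leq n_0<\cdots<n_{k-1}}
\frac{\det\bigl(\theta^{n_iq^r}\bigr)_{r,i}}{B_k(\theta)}\,
\Bigl(\det\bigl(e_{n_i}^{q^c}\bigr)_{i,c}\Bigr)^{q^j}.
\end{equation}
The polynomial $\det(x_r^{n_i})$ vanishes when two of the variables coincide, so it is
divisible by $\prod_{r<s}(x_s-x_r)$ in $\ZZ[x_0,\ldots,x_{k-1}]$. The fractions in (\ref{CB})
therefore lie in $A$, and $E_{j,k}\in A[[u]]$. When $n_i=i$ for all $i$, the fraction is $1$
by Vandermonde's formula.

The term of $\det(e_{n_i}^{q^c})$ attached to a permutation $\sigma$ has order
$$\sum_i\mu_{n_i}q^{\sigma(i)}\;\geq\;\sum_i\mu_iq^{\sigma(i)}\;\geq\;\sum_i\mu_iq^{k-1-i}
=\sum_i\frac{q^{k+i}+q^{k-1-i}}{q+1}=\frac{q^{2k}-1}{q^2-1},$$
the second step being the rearrangement inequality. Since $(\mu_i)$ and $(q^i)$ are strictly
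increasing, equality holds throughout only if $n_i=i$ and $\sigma(i)=k-1-i$ for all $i$.
The first coefficient of this single term is
$\operatorname{sgn}(\sigma)\prod_i(-1)^i=1$.
\end{proof}

\noindent\emph{Remark.} Write $\bsb d=\sum_nd_nt^n$. Then $d_n\in A[[u^{q-1}]]$ has the same
first term as $\epsilon_n$. The same argument shows that
$B_k(t)^{-1}\det\bigl(\sum_nt^{nq^r}d_n^{q^c}\bigr)$ is a normalised element of
$A[t][[u^{q-1}]]$ of order $(q^k-1)(q^{k-1}-1)/(q^2-1)$. This is \cite[Theorem 5]{BP}, which
we shall not need.

\subsection{The degree in $E$}\label{s:depth}

For $f\in K[E,g,h]$, let $\overline f\in K[E]$ be the result of setting $g=1$ and $h=0$.

\begin{Proposition}\label{depth}
We have $E_{j,k}\in\widetilde M^{\leq l}_{w,k}$ and
$$\overline{E_{j,k}}=\frac{(-1)^{k(k-1)/2}}{\lambda_0\cdots\lambda_{k-1}}\,E^l,
\qquad\text{where}\quad
\lambda_r=\prod_{i=r+1}^{j+k-1}\bigl(\theta^{q^r}-\theta^{q^i}\bigr)\neq0.$$
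In particular, $E_{j,k}$ has depth $l$ and is not divisible by $h$.
\end{Proposition}

\begin{proof}
For $n\geq0$, induction with (\ref{rec}) shows that
$$E_n\in\widetilde M^{\leq1}_{q^n+1,1},\qquad
\overline{E_n}=E\Big/\prod_{i=1}^n\bigl(\theta-\theta^{q^i}\bigr).$$
For $n\geq1$, put $\varphi_n=E_{-n}^{q^n}$. Then (\ref{rec}) gives $\varphi_1=-h$,
$\varphi_2=-hg^q$ and
$$h^{q-1}\varphi_n=g^q\varphi_{n-1}^q+\bigl(\theta^{q^2}-\theta^{q^n}\bigr)\varphi_{n-2}^{q^2}
\qquad(n\geq3).$$
By induction, $\varphi_n$ lies in $hK[g,h]$ and has weight $q^n+1$ and type $1$. Whatever the
sign of $j+c-r$, the entry $E_{j+c-r}^{q^r}$ thus belongs to
$\widetilde M^{\leq q^r}_{q^{j+c}+q^r,1}$. Expanding the determinant, we find
$E_{j,k}\in\widetilde M^{\leq l}_{w,k}$.

The same formulas give
$$\overline{E_{j+c-r}^{q^r}}=\frac{E^{q^r}}{\lambda_r}\,P_c\bigl(\theta^{q^r}\bigr),
\qquad\text{where}\quad P_c(X)=\prod_{i=j+c+1}^{j+k-1}\bigl(X-\theta^{q^i}\bigr);$$
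when $j+c<r$, both sides are zero. As $P_c$ is monic of degree $k-1-c$, column operations
reduce $\det\bigl(P_c(\theta^{q^r})\bigr)$ to the Vandermonde determinant
$\det\bigl(\theta^{(k-1-c)q^r}\bigr)=(-1)^{k(k-1)/2}B_k(\theta)$. The formula follows.
\end{proof}

\subsection{Irreducibility for $k\leq2$}\label{s:irr}

\begin{Proposition}\label{irr}
If $k\leq2$, then $E_{j,k}$ is irreducible in $K[E,g,h]$.
\end{Proposition}

\begin{proof}
Let $R=K[g,h,h^{-1}]$. Up to a unit of $R$, we have $E_{j,k}=\Phi_k(E_j,E_{j+1})$, where
$\Phi_k\in R[X,Y]$ is the following binary form of degree $l$:
$$\Phi_1=X,\qquad\Phi_2=\Delta^{q^j}X^{q+1}+g^{q^{j+1}}X^qY+[j+1]^qY^{q+1}.$$
Indeed, $[1]E_{j,2}=E_j^{q+1}-E_{j-1}^qE_{j+1}$, while
$-\Delta^{q^j}E_{j-1}^q=g^{q^{j+1}}E_j^q+[j+1]^qE_{j+1}^q$ by (\ref{rec}).

The form $\Phi_k$ is irreducible in $R[X,Y]$. This is clear for $k=1$. A factor of $\Phi_2$ of
degree $0$ divides $[j+1]^q$, so it is a unit. A splitting of $\Phi_2$ into two forms of
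positive degree would give, for $g=0$ and $h=1$, a splitting of $[j+1]^qY^{q+1}-X^{q+1}$ over
$K$. Taking $X=1$ and $Y=Z/[j+1]$, we would find that
$$Z^{q+1}-\bigl(\theta^{q^{j+1}}-\theta\bigr)$$
is reducible over $K$, contrary to Eisenstein's criterion at the prime $\theta$.

Now $(E_0,E_1)$ is a basis of the $R$-module $RE\oplus R$, because $h$ is a unit. By
(\ref{rec}) and induction on $j\geq0$, so is $(E_j,E_{j+1})=(aE+b,\,a'E+b')$. Thus
$\Phi_k(aE+bT,\,a'E+b'T)$ comes from $\Phi_k$ by an invertible change of variables, and is
irreducible in $R[E,T]$. Up to a unit, it is the homogenisation of the polynomial
$E_{j,k}\in R[E]$, which has degree $l$ by Proposition \ref{depth}. Hence $E_{j,k}$ is
irreducible in $R[E]$. The units of this ring are the non-zero constant multiples of the
powers of $h$, and $h$ does not divide $E_{j,k}$ in $K[E,g,h]$. The proposition follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

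Property 1 is contained in Proposition \ref{depth}, and properties 2 and 3 are Proposition
\ref{first}. For property 4, we follow the resultant argument of \cite[Section 2.1.4]{BP2}.

Suppose that $k\leq2$ and that some non-zero $f\in\widetilde M^{\leq l}_{w,k}$ has larger order
than $E_{j,k}$. The two forms have the same weight and are not proportional, so $E_{j,k}$ does
not divide $f$ in $K[E,g,h]$. By Proposition \ref{irr} and Gauss's lemma, they are coprime in
$K(g,h)[E]$. Let $\rho\in K[g,h]$ be their resultant with respect to $E$, taken as a Sylvester
determinant of size $2l$. Since $E_{j,k}$ has degree exactly $l$, we have $\rho\neq0$. Since
$\rho$ lies in the ideal of $K[E,g,h]$ generated by $E_{j,k}$ and $f$, we have
$\ord\rho\geq\ord E_{j,k}$.

In both polynomials, the coefficient of $E^{l-i}$ has weight $w-2l+2i$. Each term of the
Sylvester determinant is, up to sign, a product of $2l$ such coefficients whose indices $i$
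add up to $l^2$. So $\rho$ has weight $2l(w-2l)+2l^2=2l^2q^j$. The monomials $g^ah^b$ of this
weight have pairwise distinct orders $b\leq2l^2q^j/(q+1)$. Therefore
$$\frac{q^jl(q^k+1)}{q+1}=\ord E_{j,k}\leq\ord\rho\leq\frac{2l^2q^j}{q+1},$$
that is, $q^k+1\leq2l$. This fails when $k=1$, as $l=1$, and it fails when $q\geq3$, as then
$2l\leq q^k-1$. In these cases $E_{j,k}$ is thus extremal. Being normalised, it equals
$f_{l,w,k}$.\qed

\medskip

\noindent\emph{Remark.} The hypothesis $k\leq2$ served only to ensure irreducibility, so for
$q\geq3$ every irreducible $E_{j,k}$ is extremal. The condition $q\geq3$ for $k=2$ cannot be
dropped. Indeed, if $q=2$, then $E_{0,2}$ has order $5$, whereas
$\widetilde M^{\leq3}_{6,2}$ has dimension $7$ and so contains a non-zero form of order at
least $6$.

\end{document}
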